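\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\DeclareMathOperator{\Lexp}{exp_{L}}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Rea}{Re}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\HH}{\mathfrak H}
\newcommand{\VV}{\mathfrak V}
\newcommand{\NN}{\mathfrak N}
\theoremstyle{definition}
\newtheorem{point}{}[section]
\newtheorem{remark}[point]{Remark}
\newtheorem{example}[point]{Example}
\theoremstyle{plain}
\newtheorem{prop}[point]{Proposition}
\newtheorem{lemma}[point]{Lemma}
\newtheorem{cor}[point]{Corollary}
\newtheorem{theorem}[point]{Theorem}
\allowdisplaybreaks
\title{The Magnus expansion at the critical cumulative norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
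The Magnus expansion of Hilbert space operators converges when the cumulative norm is less
than $\pi$. At $\pi$ itself, Lakos proved convergence for Baker--Campbell--Hausdorff
expansions of matrices. We extend his theorem in two directions.

For arbitrary matrix valued generators of cumulative norm $\pi$, the Magnus expansion
converges if and only if the time-ordered exponential has no non-trivial Jordan block at $-1$.
This condition can be read off from the generator. For skew-adjoint generators the expansion
converges strongly on every Hilbert space. In particular, this holds for the BCH expansion of
skew-adjoint operators $X,Y$ with $\|X\|+\|Y\|\le\pi$. Without skew-adjointness even weak
convergence can fail. We also show that the largest possible norm of the $k$th Magnus term at
cumulative norm $\pi$ is asymptotic to $\frac{\pi^2}{4}\sqrt{2\pi/k}$. The previous upper
bound was of order $\sqrt k$.
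\end{abstract}
\maketitle

\section*{Introduction}

\textbf{Introduction to the critical case.}
The Magnus expansion of a Hilbert space operator valued generator $A(t)$ converges absolutely
if the cumulative norm $p=\int\|A(t)\|\dd t$ is less than $\pi$. This is due to Moan, Niesen
\cite{MN} and Casas \cite{Ca}. It was preceded by unpublished work of Mityagin on the
Baker--Campbell--Hausdorff (BCH) expansion, and by the work of Sch\"affer \cite{Sch} on the
existence of the logarithm; see \cite{L2} for the history. Examples of Sch\"affer and Moan show
that the expansion can diverge at $p=\pi$, already for $2\times2$ matrices.

The closest earlier work on $p=\pi$ is that of Lakos \cite{L2}. He proves that BCH expansions
of finitely many matrices with $p=\pi$ have convergence radius greater than $1$. In infinite
dimensions he gives sufficient conditions in terms of approximate common eigenvectors. He also
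constructs BCH expansions with $p=\pi$, including skew-adjoint ones, which diverge in norm, and
he leaves the question of strong convergence open \cite[\S6]{L2}. For the terms he obtains
$\|\mu_k\|\le2\pi\sqrt{\e k}\,(p/\pi)^k$, which exceeds his examples by a factor of order $k$
\cite[\S9]{L2}. His paper \cite{L2A} continues the study for $2\times2$ matrices. Other recent
estimates concern a smaller radius \cite{ACO}, or commutator bounds at a fixed order \cite{ACR}.

Divergence has long been associated with Jordan blocks. Casas \cite{Ca}, using \cite{YS},
relates the convergence radius to multiple eigenvalues of the time-ordered exponential. Moan
and Niesen \cite[\S6]{MN} conjecture a criterion in terms of defective eigenvalues, and ask for
a condition which is easier to check. An example in \cite[\S6]{L2} shows that for large $p$ a
Jordan block at $-1$ need not cause divergence. We give an exact criterion for $p=\pi$, and make
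no claim about $p>\pi$.

\textbf{Outline of content.}
In Section \ref{sec:res} the Magnus terms are written as integrals of powers of contractions.
In Section \ref{sec:eig} we describe the eigenvalue $-1$ of the time-ordered exponential. It
follows that every critical BCH expansion converges on a dense subspace.

Sections \ref{sec:fin} and \ref{sec:skew} contain the two main results. Theorem \ref{th:crit}
decides convergence and absolute convergence for all matrix valued or compact generators with
$p\le\pi$; the theorem of Lakos is a special case. Theorem \ref{th:skew} proves strong
convergence for all skew-adjoint generators with $p\le\pi$, with no restriction on the
dimension. Section \ref{sec:ex} shows that skew-adjointness cannot be dropped there, even for
the BCH expansion. Together, these answer the question of Lakos about the strong topology.
In Section \ref{sec:growth} we find the sharp asymptotic bound for the terms, including its
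constant.

The resolvent expansion of the logarithm is due to Mielnik and Pleba\'nski \cite{MP}, and its
integral kernels are used systematically in \cite{L1,L1A}. Here we conjugate these kernels by
exponentials, which makes them resolvents of a skew-adjoint operator. The norm estimate is then
Wirtinger's inequality, used much as in the theory of minimal periods \cite{BFM}. We also use
Kato's reduction process \cite[Ch.~II]{Ka}, an indefinite form of the kind familiar from
Kre\u\i n's stability theory \cite{YS}, and the classical arguments of Fatou--Riesz and Tauber.
The forms in which we need these are proved below.

\textbf{Notation and terminology.}
$\HH$ is a complex Hilbert space; real spaces are covered by complexification. A \emph{measure}
means $\phi=A(t)\dd t$, where $A$ is a Bochner integrable $\mathcal B(\HH)$ valued function on
an interval. We call $\phi$ \emph{skew-adjoint} or \emph{compact} if all $A(t)$ are such. We
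call it a \emph{step measure} if $A$ takes only countably many values.

Let $V_z$ solve $V_z'=zAV_z$ with initial value $1$. Its terminal value is
$U(z)=\Lexp(z\phi)$, and we write $U=U(1)$. The logarithm is the principal one. The Magnus
terms $\mu_k=\mu_k(\phi)$ and the partial sums $S_N$ are defined by
\[\Omega(z)=\log U(z)=\sum_{k\ge1}\mu_kz^k\quad(z\text{ small}),\qquad S_N=\sum_{k=1}^N\mu_k.\]
The convergence radius is that of this power series. The BCH expansion of $\log(\e^X\e^Y)$
belongs to the step measure with $A=Y$ on $[0,1)$ and $A=X$ on $[1,2)$.

If $0<p\le\pi$, we use $\frac\pi p\int^t\|A\|$ as the time variable. This does not change
$U(z)$ or the three properties above. Thus, whenever $p\le\pi$, we assume that
\begin{equation}\tag{N}
A\text{ is defined on }[0,\pi],\qquad\|A(t)\|\le1.
\end{equation}
Then $\|V_z(t)^{\pm1}\|\le\e^{\pi|z|}$. We say that $U$ is \emph{defective at $-1$} if
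$\ker(1+U)^2\ne\ker(1+U)$. The letters $C,c$ denote positive constants. They may depend on
$\phi$, but not on running parameters.

\section{The resolvent approach to the Magnus expansion}\label{sec:res}

Let $\mathfrak L=L^2([0,\pi];\HH)$, and let $\partial$ be differentiation on $\mathfrak L$ with
the boundary condition $f(\pi)=-f(0)$. The space $\mathfrak L$ is the orthogonal sum of the
spaces $\e^{\ii nt}\HH$ with $n$ odd, and $\partial$ acts on these as $\ii n$. Hence, for real
$\sigma$,
\[K_\sigma=(\partial+\sigma)^{-1}\qquad\text{has norm}\qquad\kappa_\sigma=(1+\sigma^2)^{-1/2}.\]
We let $A$ act on $\mathfrak L$ by multiplication, and put $T_\sigma=K_\sigma A$. Define
$E_\sigma:\HH\to\mathfrak L$ by
\[(E_\sigma x)(t)=\frac{\e^{-\sigma t}}{1+\e^{-\pi\sigma}}\,x.\]
Solving $f'+\sigma f=g$ with $f(\pi)=-f(0)$, and integrating directly, we get
\begin{equation}\label{eq:E}
(K_\sigma g)(0)=-E_{-\sigma}^*g,\qquad
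E_{-\sigma}^*AE_\sigma=\frac{\int_0^\pi A(t)\dd t}{4\cosh^2(\pi\sigma/2)},\qquad
\|E_\sigma\|^2=\frac{\tanh(\pi\sigma/2)}{2\sigma}\le\frac\pi4\kappa_\sigma.
\end{equation}
For the inequality, put $x=\pi\sigma/2$. As $\frac{\sinh x}x\le\e^{x^2/6}$, we have
$x^2\coth^2x=x^2+\frac{x^2}{\sinh^2x}\ge1+\frac23x^2\ge1+\sigma^2$.

For $k\ge2$ we use the Wallis integrals
\[W_k=\int_{\mathbb R}\kappa_\sigma^k\dd\sigma=\int_{-\pi/2}^{\pi/2}\cos^{k-2}\theta\dd\theta.\]
They decrease and satisfy $W_kW_{k+1}=2\pi/(k-1)$. Therefore
\begin{equation}\label{eq:W}
\sqrt{2\pi/(k-1)}\le W_k\le\sqrt{2\pi/(k-2)}\qquad(k\ge3).
\end{equation}

\begin{lemma}\label{lem:bvp}
Let $A$ be any bounded density on $[0,\pi]$. Let $\sigma\in\mathbb R$ and $\|zT_\sigma\|<1$.
Then $Q(z,\sigma)=(1+\e^{-\pi\sigma}U(z))^{-1}$ exists, and
\begin{align}
\bigl((1-zT_\sigma)^{-1}E_\sigma x\bigr)(t)&=\e^{-\sigma t}V_z(t)Q(z,\sigma)x,\label{eq:F}\\
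Q(0,\sigma)-Q(z,\sigma)&=zE_{-\sigma}^*A(1-zT_\sigma)^{-1}E_\sigma.\label{eq:Q}
\end{align}
\end{lemma}
\begin{proof}
Consider the problem $f'+\sigma f=zAf$, $f(0)+f(\pi)=x$. Its solutions are the functions
$\e^{-\sigma t}V_z(t)y$ with $(1+\e^{-\pi\sigma}U(z))y=x$. On the other hand, $E_\sigma x$
solves it for $z=0$, so the problem is equivalent to $f=E_\sigma x+zK_\sigma Af$. This equation
has exactly one solution for each $x$. Thus $Q(z,\sigma)$ exists and \eqref{eq:F} holds.
Evaluating the equation at $t=0$ and using \eqref{eq:E} gives \eqref{eq:Q}.
\end{proof}

\begin{theorem}\label{th:rep}
Assume \textup{(N)}.

\textup{(a)} For $|z|<1$ the logarithm $\Omega(z)$ exists, and
\begin{equation}\label{eq:log}
\Omega(z)=\pi\int_{\mathbb R}\bigl(Q(0,\sigma)-Q(z,\sigma)\bigr)\dd\sigma,\qquad
\mu_k=\pi\int_{\mathbb R}E_{-\sigma}^*AT_\sigma^{k-1}E_\sigma\dd\sigma.
\end{equation}

\textup{(b)} For $k\ge2$ we have $\|\mu_k\|\le\frac{\pi^2}4W_k$.

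\textup{(c)} We have $\spec(U)\cap(-\infty,0]\subset\{-1\}$, and
\begin{equation}\label{eq:Qbound}
\|Q(r,\sigma)\|\le\frac C{1-r+\sigma^2}\qquad
\bigl(0\le r\le1,\ |\sigma|\le1,\ (r,\sigma)\ne(1,0)\bigr).
\end{equation}
\end{theorem}
\begin{proof}
We have $\|T_\sigma\|\le\kappa_\sigma$. By Lemma \ref{lem:bvp},
$-\e^{\pi\sigma}\notin\spec U(z)$ whenever $|z|\kappa_\sigma<1$. Also $U(z)$ is invertible.
This gives the existence of $\Omega(z)$ and the first claim of (c).

In the standard formula $\log U=\int_0^1(U-1)(s+(1-s)U)^{-1}\dd s$, applied to $U(z)$,
substitute $s=(1+\e^{-\pi\sigma})^{-1}$. The result is the first formula of \eqref{eq:log}.
Its integrand decays exponentially as $|\sigma|\to\infty$, uniformly for $|z|\le1$.

Now expand \eqref{eq:Q} in powers of $z$. By \eqref{eq:E}, the coefficient of $z$ is
integrable, and the coefficient of $z^k$ has norm at most $\frac\pi4\kappa_\sigma^k$. This
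proves the second formula and (b). Finally, \eqref{eq:Qbound} follows from \eqref{eq:Q},
because $1-r\kappa_\sigma\ge\max(1-r,\sigma^2/4)$ for $|\sigma|\le1$.
\end{proof}

\begin{prop}\label{pr:range}
Assume \textup{(N)}. Then $\|S_N(1+U)^2-\Lambda\|=O(N^{-1/2})$, where
\[\Lambda=\pi\int_{\mathbb R}\bigl(Q(0,\sigma)-Q(1,\sigma)\bigr)(1+U)^2\dd\sigma.\]
\end{prop}
\begin{proof}
Write $1+U=(1+\e^{-\pi\sigma}U)+(1-\e^{-\pi\sigma})U$ and square. By \eqref{eq:Qbound},
$Q(1,\sigma)(1+U)^2$ is bounded for $0<|\sigma|\le1$. So $\Lambda$ exists, and by \eqref{eq:F}
the operator $(1-T_\sigma)^{-1}E_\sigma(1+U)^2$ is bounded uniformly for these $\sigma$. It is
also bounded for $|\sigma|\ge1$, where $\|T_\sigma\|\le2^{-1/2}$. By \eqref{eq:Q} and
\eqref{eq:log},
\[\Lambda-S_N(1+U)^2=\pi\int_{\mathbb R}
E_{-\sigma}^*AT_\sigma^N(1-T_\sigma)^{-1}E_\sigma(1+U)^2\dd\sigma.\]
For $N\ge2$ this has norm at most $CW_N$.
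\end{proof}

\section{The eigenvalue $-1$}\label{sec:eig}

We assume (N) throughout this section. Let $\NN$ be the space of pairs $(u,v)\in\HH\times\HH$
such that
\begin{equation}\label{eq:N}
A(t)(\e^{\ii t}u+\e^{-\ii t}v)=\ii(\e^{\ii t}u-\e^{-\ii t}v)\qquad\text{for almost all }t.
\end{equation}
The \emph{critical form} of $\phi$ is the Hermitian form
$\langle u,\tilde u\rangle-\langle v,\tilde v\rangle$ on $\NN$. It is obtained from $A$ by
linear algebra, without solving a differential equation.

\begin{lemma}\label{lem:ker}
The maps $(u,v)\mapsto u+v$ and $(u,v)\mapsto u-v$ are bijections from $\NN$ onto $\ker(1+U)$
and $\ker(1+U^*)$, respectively. For $(u,v),(\tilde u,\tilde v)\in\NN$,
\[\langle u+v,\tilde u-\tilde v\rangle=\langle u,\tilde u\rangle-\langle v,\tilde v\rangle.\]
If $\ran(1+U)$ is closed, then $U$ is defective at $-1$ if and only if the critical form is
degenerate.
\end{lemma}
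\begin{proof}
The map $x\mapsto V_1(t)x$ identifies $\ker(1+U)$ with $\ker(\partial-A)$. The map
$y\mapsto(V_1(t)^*)^{-1}y$ identifies $\ker(1+U^*)$ with $\ker(\partial+A^*)$.

If $\partial f=Af$, then $\|\partial f\|\le\|f\|$. By the Fourier expansion of $f$, this forces
$f=\e^{\ii t}u+\e^{-\ii t}v$. Thus $\ker(\partial-A)$ is parametrized by $\NN$. For such an $f$
we have $\|Af\|=\|f\|$, hence $A^*Af=f$, as $A$ is a contraction. So $g=\partial f$ satisfies
$\partial g=-f=-A^*g$. The same argument applies with $-A^*$ in place of $A$. Since
$\partial^2=-1$ on both kernels, $\partial$ maps $\ker(\partial-A)$ bijectively onto
$\ker(\partial+A^*)$. Evaluation at $t=0$ proves the first claim.

For $f\in\ker(\partial-A)$ and $g\in\ker(\partial+A^*)$ the function $\langle f(t),g(t)\rangle$
is constant. Comparing its value at $0$ with its mean gives the displayed identity. Lastly, $U$
is defective at $-1$ exactly when $\ker(1+U)\cap\ran(1+U)\ne0$, and a closed range equals
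$\ker(1+U^*)^\perp$.
\end{proof}

Put $\VV_\pm=\{x:A(t)x=\pm\ii x\text{ almost everywhere}\}$ and $\VV=\VV_++\VV_-$. On $\VV_\pm$
we have $\Omega(z)=\pm\ii\pi z$, so $S_N=\pm\ii\pi$ there for all $N$. For finitely many steps,
the reduction to common eigenvectors in the next lemma is due to Lakos \cite[\S3]{L2}.

\begin{lemma}\label{lem:common}
Let $\phi$ be skew-adjoint or a step measure. Then $\ker(1+U)=\ker(1+U^*)=\VV$. The operator
$U$ is not defective at $-1$, and $\ran(1+U)^2$ is dense in $\VV^\perp$.
\end{lemma}
\begin{proof}
We first show that $\NN=\VV_+\times\VV_-$. The inclusion $\supset$ is clear. Let $(u,v)\in\NN$.
If $A(t)=B$ on a set of positive measure, then \eqref{eq:N} at two different values of
$\e^{2\ii t}$ gives $Bu=\ii u$ and $Bv=-\ii v$. This settles step measures. If $A^*=-A$, the
previous proof shows that $\partial$ preserves $\ker(\partial-A)$. So $(\ii u,-\ii v)\in\NN$,
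and therefore $(u,0),(0,v)\in\NN$, as required.

By Lemma \ref{lem:ker}, both kernels equal $\VV$. Hence the ranges of $1+U$ and $1+U^*$ are
orthogonal to $\VV$. It follows that $\ker(1+U)^2=\ker(1+U^*)^2=\VV$, which gives the remaining
claims.
\end{proof}

Together with Proposition \ref{pr:range} and the uniform boundedness principle, this yields

\begin{theorem}\label{th:dense}
Let $p\le\pi$, and let $\phi$ be skew-adjoint or a step measure. Then $\sum\mu_kx$ converges,
with error $O(N^{-1/2})$, for every $x$ in the dense subspace $\VV+\ran(1+U)^2$. The expansion
converges strongly if and only if $\sup_N\|S_N\|<\infty$.\qed
\end{theorem}

\section{Critical convergence for matrices and compact operators}\label{sec:fin}

We need the Fatou--Riesz theorem with a rate.

\begin{lemma}\label{lem:FR}
Let $g(z)=\sum_{k\ge0}a_kz^k$ have coefficients in a Banach space, with
$\|a_k\|\le C(1+k)^{-1/2}$. If $g$ continues holomorphically to a neighborhood of $1$, then
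$\|g(1)-\sum_{k\le N}a_k\|=O(N^{-1/2})$.
\end{lemma}
\begin{proof}
Changing $a_0$, we can assume that $g(1)=0$. Then $b(z)=g(z)/(1-z)$ is holomorphic near $1$,
and its Taylor coefficients are the partial sums $s_N$. Take a smooth cutoff $\chi(\theta)$ on
the circle, equal to $1$ near $\theta=0$ and with sufficiently small support. For
$z=r\e^{\ii\theta}$ and $\frac12\le r<1$, write
\[b=\chi b+\frac{1-\chi}{1-z}\,g.\]
As functions of $\theta$, both $\chi b$ and $(1-\chi)/(1-z)$ are bounded in $C^2$, uniformly in
$r$. Their $j$th Fourier coefficients are therefore $O((1+|j|)^{-2})$. Hence
\[r^N\|s_N\|\le C(1+N)^{-2}+C\sum_{k\ge0}(1+|N-k|)^{-2}(1+k)^{-1/2}=O(N^{-1/2}),\]
uniformly in $r$. Let $r\nearrow1$.
\end{proof}

\begin{prop}\label{pr:conv}
Assume \textup{(N)}. Suppose that $-1$ is a regular point or a simple pole of the resolvent of
$U$. Then $\Omega$ continues holomorphically to a neighborhood of $1$. Moreover,
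$\exp\Omega(1)=U$ and $\|\Omega(1)-S_N\|=O(N^{-1/2})$.
\end{prop}
\begin{proof}
For $z$ near $1$, let $P(z)$ be the Riesz projection of $U(z)$ belonging to a small fixed circle
around $-1$. It is holomorphic in $z$, and $(1+U)P(1)=0$. Thus
\[(1+U(z))P(z)=(1-z)B(z)\]
with $B$ holomorphic near $1$. Put $\hat B(z)=B(z)+\ii(1-P(z))$. For a given $z$, all these
operators commute.

We claim that $\hat B(1)$ has no real spectrum. Fix $\beta\in\mathbb R$. For $r<1$ close to
$1$, define $\sigma$ by $\e^{\pi\sigma}=1-(1-r)\beta$. On $\ran P(r)$ we have
$U(r)+\e^{\pi\sigma}=(1-r)(B(r)-\beta)$. Therefore
\[(\hat B(r)-\beta)^{-1}=(1-r)\e^{-\pi\sigma}Q(r,\sigma)P(r)+(\ii-\beta)^{-1}(1-P(r)).\]
By \eqref{eq:Qbound}, this stays bounded as $r\nearrow1$. So $\hat B(1)-\beta$ is invertible,
as claimed.

Consequently, the Riesz projections of $\hat B(z)$ for the upper and lower half-planes are
holomorphic near $1$. Let $P_\pm(z)$ be their products with $P(z)$. For $r<1$ close to $1$, the
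operator $U(r)$ equals $-1+(1-r)B(r)$ on $\ran P_\pm(r)$. Its spectrum there lies in the open
upper, respectively lower, half-plane, where $\log w=\log(-w)\pm\ii\pi$. Hence
\[\Omega(r)=\log\bigl(U(r)(1-2P(r))\bigr)+\ii\pi\bigl(P_+(r)-P_-(r)\bigr).\]
By Theorem \ref{th:rep}(c), the spectrum of $U(1-2P(1))$ avoids $(-\infty,0]$. So the right
side is holomorphic near $1$, and gives the continuation. The identity $\exp\Omega(1)=U$
follows by continuity. Theorem \ref{th:rep}(b) and Lemma \ref{lem:FR} give the rate.
\end{proof}

The converse needs no assumption on the rest of the spectrum.

\begin{prop}\label{pr:div}
Assume \textup{(N)}. If $U$ is defective at $-1$, then for $r<1$ close to $1$
\[c(1-r)^{-1/2}\le\|\Omega(r)\|\le C(1-r)^{-1/2}.\]
\end{prop}
\begin{proof}
The upper bound follows from Theorem \ref{th:rep}(b). Put $\varepsilon=1-r$ and
\[R_\sigma=(\partial+\sigma-rA)^{-1}=(1-rT_\sigma)^{-1}K_\sigma.\]
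We bound $\int_{-1}^1R_\sigma\dd\sigma$ from below, and then compare it with $\Omega(r)$.

Let $J$ act on $\e^{\ii nt}\HH$ as $-\ii\sgn n$. It is unitary and skew-adjoint, and
$J\partial\ge1$. Thus $\Rea\langle J(\partial+\sigma-rA)f,f\rangle\ge\varepsilon\|f\|^2$ on the
domain of $\partial$. Equivalently,
\begin{equation}\label{eq:pos}
\Rea\langle Jg,R_\sigma g\rangle\ge\varepsilon\|R_\sigma g\|^2\qquad(g\in\mathfrak L).
\end{equation}
Choose $x_0\ne0$ and $x_1$ with $(1+U)x_0=0$ and $(1+U)x_1=x_0$. The functions
\[f_0(t)=V_1(t)x_0,\qquad f_1(t)=V_1(t)(\pi x_1+tx_0)\]
lie in the domain of $\partial$. They satisfy $(\partial-A)f_0=0$ and $(\partial-A)f_1=f_0$.
With $g_1=f_1$, $g_2=Af_0$ and $g_3=Af_1$, this gives
\[f_0-\sigma f_1=R_\sigma(-\sigma^2g_1+\varepsilon g_2-\varepsilon\sigma g_3).\]
For small $\varepsilon$ and $|\sigma|\le\sqrt\varepsilon$ we get
$\frac12\|f_0\|\le\varepsilon\sum_j\|R_\sigma g_j\|$, and so
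$\sum_j\|R_\sigma g_j\|^2\ge\|f_0\|^2/(12\varepsilon^2)$. The left side of \eqref{eq:pos} is
non-negative for all $\sigma$. Integrating it, we find
\[\sum_{j=1}^3\Rea\Bigl\langle Jg_j,\int_{-1}^1R_\sigma g_j\dd\sigma\Bigr\rangle
\ge\frac{\|f_0\|^2}{6\sqrt\varepsilon}.\]
The $g_j$ do not depend on $\varepsilon$. Hence
$\|\int_{-1}^1R_\sigma\dd\sigma\|\ge c\,\varepsilon^{-1/2}$.

By variation of constants,
$R_\sigma=\mathcal V_\sigma-\mathcal X_\sigma Q(r,\sigma)\mathcal Y_\sigma$, where
\[(\mathcal V_\sigma g)(t)=\int_0^t\e^{-\sigma(t-s)}V_r(t)V_r(s)^{-1}g(s)\dd s,\quad
(\mathcal X_\sigma x)(t)=\e^{-\sigma t}V_r(t)x,\quad
\mathcal Y_\sigma g=(\mathcal V_\sigma g)(\pi).\]
These three operators are bounded and Lipschitz in $\sigma\in[-1,1]$, uniformly in $r$. By
\eqref{eq:Qbound}, replacing $\mathcal X_\sigma,\mathcal Y_\sigma$ by
$\mathcal X_0,\mathcal Y_0$ changes the integral by at most
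$C\int_{-1}^1|\sigma|(\varepsilon+\sigma^2)^{-1}\dd\sigma=O(\log\frac1\varepsilon)$. By
\eqref{eq:log}, $\Omega(r)=-\pi\int_{-1}^1Q(r,\sigma)\dd\sigma+O(1)$. Therefore
\[\int_{-1}^1R_\sigma\dd\sigma=\frac1\pi\mathcal X_0\,\Omega(r)\,\mathcal Y_0
+O\Bigl(\log\frac1\varepsilon\Bigr),\]
and the lower bound follows.
\end{proof}

\begin{theorem}\label{th:crit}
\textup{(Critical Magnus convergence criterion.)}
Let $p\le\pi$. Assume that $\dim\HH<\infty$ or, more generally, that $\phi$ is compact.

\textup{(a)} The following are equivalent:
\begin{itemize}
\item[(i)] the Magnus expansion converges in norm;
\item[(ii)] $\Omega(r)$ stays bounded as $r\nearrow1$;
\item[(iii)] $\Lexp(\phi)$ is not defective at $-1$;
\item[(iv)] the critical form of $\phi$ is non-degenerate.
\end{itemize}
If they hold, the error of $S_N$ is $O(N^{-1/2})$. Otherwise $\|\Omega(r)\|$ has exact order
$(1-r)^{-1/2}$.

\textup{(b)} The following are also equivalent: the expansion converges absolutely; its
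convergence radius is greater than $1$; no $\Lexp(z\phi)$ with $|z|=1$ is defective at $-1$.
\end{theorem}
\begin{proof}
(a) The operator $U-1$ is compact. So $\ran(1+U)$ is closed, and $-1$ is a regular point or a
pole of the resolvent. A pole is simple exactly when (iii) holds. Now (i)$\Rightarrow$(ii) is
Abel's theorem, (ii)$\Rightarrow$(iii) is Proposition \ref{pr:div}, and (iii)$\Rightarrow$(i)
is Proposition \ref{pr:conv}. Lemma \ref{lem:ker} gives (iii)$\Leftrightarrow$(iv).

(b) Absolute convergence implies the convergence of $\sum\mu_kz^k$ for $|z|=1$. By (a), applied
to $z\phi$, it implies the third condition. That condition and Proposition \ref{pr:conv} show
that $\Omega$ has no singular point on the unit circle. Then the radius exceeds $1$, which in
turn gives absolute convergence.
\end{proof}

\begin{cor}\label{cor:crit}
Under the assumptions of Theorem \ref{th:crit}:

\textup{(a)} If $\phi$ is a step measure, then the convergence radius is greater than $1$.

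\textup{(b)} If $A(t)+A(t)^*\le0$ for all $t$, then the expansion converges in norm.
\end{cor}
\begin{proof}
For (a), apply Lemma \ref{lem:common} to the step measures $z\phi$ with $|z|=1$. In (b), $U$ is
a contraction, whereas an operator defective at $-1$ has unbounded powers.
\end{proof}

For finitely many matrices, part (a) is the theorem of Lakos. It now also covers compact
operators, and infinite products $\cdots\e^{X_2}\e^{X_1}$ of their exponentials with
$\sum\|X_j\|\le\pi$.

\section{Critical convergence in the skew-adjoint case}\label{sec:skew}

By Theorem \ref{th:dense}, we have to bound the partial sums. Estimating the terms separately
gives only $O(\sqrt N)$. The required cancellation comes from the inequality
$\|A+\beta\|\le\sqrt{1+\beta^2}$, valid for a skew-adjoint contraction $A$ and real $\beta$.
It allows us to move $\sigma$ together with $z$ in \eqref{eq:log}.

\begin{lemma}\label{lem:tauber}
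Assume \textup{(N)}, and let $\phi$ be skew-adjoint. Then $w_n=\sum_{k=1}^nk\mu_k$ satisfies
$\|w_n\|\le18n$.
\end{lemma}
\begin{proof}
Let $\beta=\beta(\sigma)$ be $\sigma$ for $|\sigma|\le1$, and $\sgn\sigma$ for $|\sigma|>1$. The
operators
\[L_\sigma=K_\sigma(A+\beta),\qquad\tilde L_\sigma=(A+\beta)K_\sigma\]
have norm at most $\rho_\sigma=\sqrt{(1+\beta^2)/(1+\sigma^2)}\le1$.

Fix $0\le r<1$ and $\sigma$, and put $\lambda=\sigma-r\beta$. The density $A_z=zA+r\beta$ has
time-ordered exponential $\e^{\pi r\beta}U(z)$. For $z$ near $r$ it satisfies
$\|K_\sigma A_z\|<1$. Formula \eqref{eq:Q}, applied to this density with parameter $1$, gives
\[Q(0,\sigma)-Q(z,\lambda)=E_{-\sigma}^*A_z(1-K_\sigma A_z)^{-1}E_\sigma.\]
Differentiate in $z$, keeping $\lambda$ fixed, and put $z=r$. We obtain
\begin{equation}\label{eq:dQ}
-(\partial_zQ)(r,\lambda)
=E_{-\sigma}^*(1-r\tilde L_\sigma)^{-1}A(1-rL_\sigma)^{-1}E_\sigma
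=\sum_{m\ge0}r^mG_m(\sigma).
\end{equation}
Here
\[G_m(\sigma)=\sum_{j+l=m}E_{-\sigma}^*\tilde L_\sigma^jAL_\sigma^lE_\sigma
\qquad\text{and}\qquad\|G_m(\sigma)\|\le(m+1)\|E_\sigma\|^2\rho_\sigma^m,\]
and $G_m$ does not depend on $r$.

Set $G_m^{\rm in}=\pi\int_{|\sigma|\le1}G_m\dd\sigma$ and
$G_m^{\rm out}=\pi\int_{|\sigma|>1}G_m\dd\sigma$. By \eqref{eq:E},
\[\|G_m^{\rm in}\|\le\frac{\pi^2}2(m+1),\qquad\|G_0^{\rm out}\|\le\pi.\]
For $m\ge1$ we use $\|E_\sigma\|^2\le1/(2|\sigma|)$ and substitute $u=2/(1+\sigma^2)$. Since
$\mathrm d\sigma/\sigma\le|\mathrm du|/u$ for $\sigma\ge1$,
\[\|G_m^{\rm out}\|\le\pi(m+1)\int_1^\infty\Bigl(\frac2{1+\sigma^2}\Bigr)^{m/2}
\frac{\mathrm d\sigma}\sigma\le\pi(m+1)\frac2m\le4\pi.\]

The first integral in \eqref{eq:log} converges locally uniformly in the unit disk. So
$\Omega'(r)=-\pi\int_{\mathbb R}(\partial_zQ)(r,\lambda)\dd\lambda$. The map
$\sigma\mapsto\lambda$ is an increasing bijection of $\mathbb R$. Its derivative is $1-r$ for
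$|\sigma|<1$, and $1$ for $|\sigma|>1$. We insert \eqref{eq:dQ} and integrate termwise, as the
bounds above permit. This yields
\[\sum_{n\ge1}w_nr^{n-1}=\frac{\Omega'(r)}{1-r}
=\sum_{m\ge0}G_m^{\rm in}r^m+\frac1{1-r}\sum_{m\ge0}G_m^{\rm out}r^m\qquad(0\le r<1).\]
Comparing coefficients, $w_n=G_{n-1}^{\rm in}+\sum_{m<n}G_m^{\rm out}$. Thus
$\|w_n\|\le(\frac{\pi^2}2+4\pi)n\le18n$.
\end{proof}

\begin{theorem}\label{th:skew}
\textup{(Skew-adjoint critical convergence theorem.)}
Let $\HH$ be any Hilbert space, and let $\phi$ be skew-adjoint with $p\le\pi$.

\textup{(a)} $\|S_N\|\le76$ for all $N$.

\textup{(b)} The Magnus expansion converges strongly to a skew-adjoint operator $M$ with
$\|M\|\le\pi$ and $\exp M=U$. On $\VV_\pm$ we have $M=\pm\ii\pi$. On $\VV^\perp$, $M$ is the
principal logarithm of $U$ given by the spectral theorem.

\textup{(c)} If $p<\pi$, then $\|\log U-S_N\|\le152\,(p/\pi)^{N+1}$.

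In particular, the BCH expansion of skew-adjoint operators $X,Y$ with $\|X\|+\|Y\|\le\pi$
converges strongly to a logarithm of $\e^X\e^Y$.
\end{theorem}
\begin{proof}
(a) We follow the proof of Tauber's second theorem. Put $b_n=w_n/(n(n+1))$, so that
$\|b_n\|\le18/(n+1)$. Summation by parts gives
\[S_N=\sum_{n\le N}b_n+\frac{w_N}{N+1},\qquad
\Omega(r)=\sum_{n\ge1}b_nr^n+(1-r)\sum_{n\ge1}\frac{w_n}{n+1}r^n.\]
Take $r=1-\frac1{N+1}$. Using $1-r^n\le n(1-r)$, we get
\[\|S_N-\Omega(r)\|\le18+18+\sum_{n\le N}18(1-r)+\sum_{n>N}\frac{18r^n}{N+1}\le72.\]
As $U(r)$ is unitary, $\|\Omega(r)\|\le\pi$. This proves (a).

(b) Strong convergence follows from (a) and Theorem \ref{th:dense}. The values on $\VV_\pm$ were
noted in Section \ref{sec:eig}. For $|w|=1$ with $w\ne-1$,
\[(1+w)^2\log w=\pi\int_{\mathbb R}
\Bigl(\frac1{1+\e^{-\pi\sigma}}-\frac1{1+\e^{-\pi\sigma}w}\Bigr)(1+w)^2\dd\sigma,\]
and the integrand is bounded by $C\e^{-\pi|\sigma|}$, uniformly in $w$. On $\VV^\perp$ the
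spectral measure of $U$ vanishes at $-1$. So the operator $\Lambda$ of Proposition
\ref{pr:range} equals $(\log U)(1+U)^2$ there. Thus $M=\log U$ on $\ran(1+U)^2$, and by density
on $\VV^\perp$. The other properties of $M$ follow from this description.

(c) We may assume $p>0$. Write $\phi=r\psi$ with $r=p/\pi$. Then
\[\log U-S_N=\sum_{k>N}r^k\mu_k(\psi)=(1-r)\sum_{k>N}r^k\bigl(S_k(\psi)-S_N(\psi)\bigr),\]
and (a) applies to $\psi$.
\end{proof}

\begin{remark}
Strong convergence cannot be replaced by norm convergence, by the skew-adjoint BCH examples of
\cite[\S6]{L2}. The constants $76$ and $152$ are not optimized. The point of (c) is that its
constant stays bounded as $p\nearrow\pi$.
\end{remark}

\section{Counterexamples}\label{sec:ex}

\begin{example}
On $\mathbb C^2$, consider
\[A(t)=\begin{bmatrix}0&\ii\e^{2\ii t}\\-\ii\e^{-2\ii t}&0\end{bmatrix},\qquad0\le t\le\pi.\]
This is unitarily equivalent to the ``Magnus critical case'' of \cite[\S4]{L2}. Comparing
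Fourier coefficients in \eqref{eq:N} shows that $\NN$ is spanned by the pair $(e_1,e_2)$ of
standard basis vectors. The critical form is zero, so Theorem \ref{th:crit} recovers the known
divergence. The measure $\ii\phi$ is skew-adjoint, so its expansion converges. Its terms have
norm asymptotic to $\sqrt{2\pi/k}$ by \cite[\S6]{L2}. Hence the error $O(N^{-1/2})$ in Theorem
\ref{th:crit} cannot be improved to $o(N^{-1/2})$.
\end{example}

The next construction follows the direct sum method of \cite[\S6]{L2}, and its blocks are
modelled on the complex pairs considered there. The parameters are chosen so that the
logarithms of the blocks are unbounded.

\begin{theorem}\label{th:weak}
Let $a,b>0$ and $a+b=\pi$. There are normal operators $X,Y$ on $\ell^2$, with $\|X\|=a$ and
$\|Y\|=b$, whose BCH expansion does not converge in the weak operator topology. The trace norms
of $X+X^*$ and $Y+Y^*$ can be made arbitrarily small.
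\end{theorem}
\begin{proof}
For small $\tau>0$ put $\zeta=\e^{\ii\tau}$ and $\vartheta=\pi\tau/\sin a$. Let
\[X_\tau=\ii a\zeta\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad
Y_\tau=\ii b\zeta\begin{bmatrix}\cos\vartheta&\sin\vartheta\\
\sin\vartheta&-\cos\vartheta\end{bmatrix},\qquad U_\tau=\e^{X_\tau}\e^{Y_\tau}.\]
The two displayed real matrices are involutions. Multiplying out, we find that the half-trace
of $U_\tau$ is
\[\gamma=\cos\pi\zeta+(1-\cos\vartheta)\sin a\zeta\,\sin b\zeta,\]
and that its off-diagonal entries differ by $2\sin a\zeta\,\sin b\zeta\,\sin\vartheta$. In
particular, $\|U_\tau-\gamma\|\ge c\tau$. Since $\sin a=\sin b$, we have
\[1+\cos\pi\zeta=-\tfrac12\pi^2\tau^2+O(\tau^3),\qquad
(1-\cos\vartheta)\sin a\zeta\,\sin b\zeta=\tfrac12\pi^2\tau^2+O(\tau^3).\]
Hence $1+\gamma=O(\tau^3)$.

By Corollary \ref{cor:crit}, the BCH expansion of this pair converges to some $Z_\tau$ with
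$\exp Z_\tau=U_\tau$. All its terms are traceless, because $\det(\e^{zX_\tau}\e^{zY_\tau})=1$
for all $z$. So $Z_\tau^2=-\theta^2$ for some $\theta\in\mathbb C$, and
\[U_\tau=\cos\theta+\frac{\sin\theta}\theta Z_\tau.\]
Here $\cos\theta=\gamma$ is close to $-1$. This gives $|\theta|\ge1$ and
$|\sin\theta|=O(\tau^{3/2})$. Consequently, $\|Z_\tau\|\ge c\tau^{-1/2}$.

Take $X=\bigoplus X_{\tau_n}$ and $Y=\bigoplus Y_{\tau_n}$ with $\sum\tau_n$ small. The trace
norms of $X+X^*$ and $Y+Y^*$ are $O(\sum\tau_n)$. A bound on the partial sums of the BCH
expansion of $X,Y$ would bound all $Z_{\tau_n}$. So the partial sums are unbounded, and by the
uniform boundedness principle they do not converge weakly.
\end{proof}

\section{Growth estimates for the Magnus terms}\label{sec:growth}

\begin{theorem}\label{th:growth}
For every measure $\phi$ of cumulative norm $p$ and every $k\ge3$,
\[\|\mu_k(\phi)\|\le\frac{\pi^2}4\sqrt{\frac{2\pi}{k-2}}\,\Bigl(\frac p\pi\Bigr)^k.\]
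This is asymptotically sharp. If $\Theta_k$ is the supremum of $\|\mu_k(\phi)\|$ over all
Hilbert spaces and all $\phi$ with $p=\pi$, then
\[\Theta_k=\frac{\pi^2}4\sqrt{\frac{2\pi}k}+O\Bigl(\frac1k\Bigr).\]
\end{theorem}
\begin{proof}
The upper bound follows from Theorem \ref{th:rep}(b), \eqref{eq:W} and homogeneity.

For the lower bound let $k\ge4$, and take $\HH=\mathbb C^{k+1}$ with basis $e_0,\dots,e_k$. Put
$n_0=n_k=0$, and $n_j=(-1)^{j-1}$ for $0<j<k$. Define
\[A(t)e_{j-1}=\e^{\ii(n_j-n_{j-1})t}e_j\quad(1\le j\le k),\qquad A(t)e_k=0.\]
Then $\|A(t)\|=1$ on $[0,\pi]$. We have $\|E_\sigma-E_0\|\le C|\sigma|$ with an absolute
constant. So replacing $E_{\pm\sigma}$ by $E_0$ in the formula \eqref{eq:log} for $\mu_k$ causes
an error of at most $C\int|\sigma|\kappa_\sigma^{k-1}\dd\sigma=O(1/k)$.

The function $E_0e_0$ is the constant $\frac12e_0$. Each application of $T_\sigma$ produces an
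eigenfunction $\e^{\ii n_jt}e_j$ of $\partial$, with the factor $(\sigma+\ii n_j)^{-1}$. The
final $A$ brings the frequency back to $0$. Hence
\[\langle\mu_ke_0,e_k\rangle
=\frac{\pi^2}4\int_{\mathbb R}\prod_{j=1}^{k-1}\frac1{\sigma+\ii n_j}\dd\sigma+O(1/k).\]
For odd $k$ the product is $\kappa_\sigma^{k-1}$, with integral $W_{k-1}$. For even $k$ it is
$(\sigma-\ii)\kappa_\sigma^k$, with integral $-\ii W_k$. Now \eqref{eq:W} completes the proof.
\end{proof}

\begin{remark}
By the Gelfand--Naimark theorem, the upper bound of Theorem \ref{th:growth} and parts (a) and
(c) of Theorem \ref{th:skew} hold in every $C^*$-algebra.
\end{remark}

\end{document}
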